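\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}

\begin{document}
\title[Exponents for binary linear forms]{Exponents for pairs of binary linear forms over finite sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a binary linear form $f$ and a finite set $A$ of integers, write $f(A)=\{f(a,b):a,b\in A\}$. Nathanson, O'Bryant, Orosz, Ruzsa, and Silva showed that any two distinct normalized forms $f$ and $g$ satisfy $|f(A)|>|g(A)|$ for suitable $A$. It is proved here that one can always have $|f(A)|>|g(A)|^{1.03}$, and that, outside three explicit families of pairs, the exponent can be raised to $4/3-o(1)$ as the coefficients grow. The constant $4/3$ is best possible. For $f=x+y$ and $g=ux+vy$ with $u\geq 2$, the optimal exponent tends to $4/3$ as $u\to\infty$, but never equals $4/3$.
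\end{abstract}

\maketitle

\section{Comparing the images of two linear forms}

Let $f(x,y)=ux+vy$, where $u$ and $v$ are nonzero integers. For a finite set $A$ of rational numbers we put $\lambda\ast A=\{\lambda a:a\in A\}$ and $f(A)=u\ast A+v\ast A$. Two forms are \emph{equivalent} if one is obtained from the other by scaling and, possibly, interchanging the variables. Equivalent forms have images of the same size. Each form is equivalent to exactly one \emph{normalized} form, that is, one with $u\geq|v|\geq1$ and $(u,v)=1$. We call $\lambda=u/v$ the \emph{slope} of this form, and $h(f)=u$ its \emph{height}. The height $h(r)$ of a nonzero rational number $r=a/b$ in lowest terms is $\max(|a|,|b|)$. Note that
\[
|f(A)|=|A+\lambda\ast A|=|A+\lambda^{-1}\ast A|.
\]
Since denominators can be cleared, sets of rational numbers are as good as sets of integers.

Nathanson, O'Bryant, Orosz, Ruzsa, and Silva~\cite{NOORS} proved that for distinct normalized forms $f$ and $g$ there are arbitrarily large sets $A$ with $|f(A)|>|g(A)|$. Kravitz~\cite{Kra} has determined all pairs of linear forms, in any number of variables, for which such a set exists, and Pebody~\cite{Peb} has determined the possible orderings of the images of several forms. We ask how much larger $f(A)$ can be. Define
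\[
\theta(f,g)=\sup\left\{\frac{\log|f(A)|}{\log|g(A)|}:A\subseteq\Z,\ 2\leq|A|<\infty\right\}.
\]
The theorem of~\cite{NOORS} says that $\theta(f,g)>1$.

This exponent has been studied for a few pairs of small height. Freiman and Pigaev~\cite{FP} showed that $\theta(x-y,x+y)$ and $\theta(x+y,x-y)$ are at most $4/3$, and Hanson and Petridis~\cite{HP} obtained the same bound for $\theta(2x+y,x+y)$; see also Cutler, Pebody, and Sarkar~\cite{CPS}. Hennecart, Robert, and Yudin~\cite{HRY} showed that $\theta(x-y,x+y)>1.27$, and Penman and Wells~\cite{PW} found a set with
\begin{equation}\label{PW}
\frac{\log|A+A|}{\log|A-A|}=1.0305\ldots.
\end{equation}
Kravitz~\cite{Kra} asks for estimates of the analogous exponents for iterated sums and differences. Lin and Li~\cite{LL} solved the related problem in which $|A+A|$ and $|A-A|$ are first divided by $|A|$.

For general pairs, the difficult case in~\cite{NOORS} is $f=x+y$. It is treated there, and in~\cite{Kra,Peb}, by lifting sets of congruence classes, and the resulting exponent depends on $g$. This leaves the following question.

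\begin{problem}\label{prob:uniform}
Is $\theta(f,g)$ bounded away from $1$? How large must it be when the coefficients are large?
\end{problem}

Two standard observations frame the problem.

\begin{theorem}\label{thm:basic}
Let $f$ and $g$ be binary linear forms.
\begin{enumerate}
\item[(i)] If $c<\theta(f,g)$, then $|f(A)|>|g(A)|^c$ for arbitrarily large sets $A$.
\item[(ii)] If $f=x\pm y$, then $\theta(f,g)\leq4/3$.
\end{enumerate}
\end{theorem}

\begin{proof}
As in~\cite[Theorem 1]{NOORS}, replacing $A$ by $A+M\ast A$ with $M$ large squares each of $|A|$, $|f(A)|$, and $|g(A)|$. This gives~(i).

Ruzsa's triangle inequalities~\cite[Section 1.8]{Ruz} state that $|X||Y\pm Z|\leq|X+Y||X+Z|$ for finite subsets of an abelian group. Taking $Y=Z=A$ and $X=\lambda\ast A$, where $\lambda$ is the slope of $g$, we get
\begin{equation}\label{ruzsa}
|A|\,|A\pm A|\leq|g(A)|^2.
\end{equation}
Since $|A\pm A|\leq|A|^2$, part~(ii) follows.
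\end{proof}

Thus the most that one can hope for is a positive answer to the next question.

\begin{problem}\label{prob:exact}
Is $\theta(f,g)\geq4/3$ for all distinct normalized forms $f$ and $g$?
\end{problem}

We shall show that the answer to Problem~\ref{prob:exact} is negative, but only narrowly so. Let $f$ and $g=ux+vy$ be distinct normalized forms, and let $N=\max(h(f),h(g))$. In all cases $\theta(f,g)>1.03$ (Theorem~\ref{thm:all}). If $N$ is sufficiently large, then
\[
\theta(f,g)\geq\frac43-\frac{2}{\log N}
\]
unless $f$ is equivalent to $ux-vy$, $2ux+vy$, or $ux+2vy$, and in those three cases $\theta(f,g)>1.26$ (Theorem~\ref{thm:large}). By Theorem~\ref{thm:basic}, the constant $4/3$ cannot be increased. Finally, there is an absolute constant $C$ such that, for $u\geq2$,
\[
\frac43-\frac{4|v|}{9u\log u}\leq\theta(x+y,ux+vy)\leq\frac43-\frac1{u^C}
\]
(Theorems~\ref{thm:sum} and~\ref{thm:strict}). Logarithms are natural throughout.

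\section{The pair of linear forms $x\pm y$ and $ux+vy$}

In this section and the next two, $g=ux+vy$ is normalized and $\lambda=u/v$. Our sets consist of values at $\lambda$ of polynomials with small coefficients. Tao~\cite{Tao25} and Li~\cite{Li} use sets of this kind to obtain sum-difference exponents close to $2$ when one slope has no simple expression in terms of the others. Our difficulty lies at the opposite extreme, where the slope of $f$ is as simple as possible. We meet it by taking a union of two such sets.

\begin{lemma}\label{lem:digits}
If $p\in\Z[t]$ has all coefficients less than $u$ in absolute value and $p(\lambda)=0$, then $p=0$.
\end{lemma}

\begin{proof}
If $p\neq0$, then by the rational root theorem $u$ divides the nonzero coefficient of lowest degree.
\end{proof}

For an integer $M\geq2$, let $D=\{0,1,\ldots,M-1\}$, and define
\begin{equation}\label{EB}
E=D+\lambda\ast D,\qquad B_n=E+\lambda^4\ast E+\cdots+\lambda^{4(n-1)}\ast E.
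\end{equation}
Thus $B_n$ has digits in the positions congruent to $0$ and $1$ modulo $4$, and $\lambda^2\ast B_n$ has digits in the remaining positions. Since $E+\lambda\ast E=D+\lambda\ast(D+D)+\lambda^2\ast D$, we have
\begin{equation}\label{Esize}
|E+\lambda\ast E|<2M^3.
\end{equation}

\begin{lemma}\label{lem:period}
Let $f$ have slope $\mu$. If $|B_n+\mu\lambda^2\ast B_n|=M^{4n}$ for every $n$, then
\[
\theta(f,g)\geq\frac{4\log M}{\log|E+\lambda\ast E|}.
\]
\end{lemma}

\begin{proof}
Let $A=B_n\cup\lambda^2\ast B_n$. Then $|f(A)|\geq M^{4n}$. The set $A+\lambda\ast A$ is the union of $B_n+\lambda^3\ast B_n$ and three dilates of $B_n+\lambda\ast B_n$. We have
\begin{align*}
B_n+\lambda\ast B_n&=\sum_{j=0}^{n-1}\lambda^{4j}\ast(E+\lambda\ast E),\\
B_n+\lambda^3\ast B_n&=E+\sum_{j=0}^{n-2}\lambda^{4j+3}\ast(E+\lambda\ast E)+\lambda^{4n-1}\ast E.
\end{align*}
Hence $|g(A)|\leq4|E|^2|E+\lambda\ast E|^n$. Now let $n\to\infty$.
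\end{proof}

\begin{theorem}\label{thm:sum}
If $g=ux+vy$ is normalized and $u\geq2$, then
\[
\theta(x\pm y,g)\geq\frac{4\log u}{\log(u^3+u^2|v|)}\geq\max\left(\frac{10}9,\ \frac43-\frac{4|v|}{9u\log u}\right).
\]
\end{theorem}

\begin{proof}
Take $M=u$. By Lemma~\ref{lem:digits}, $|B_n\pm\lambda^2\ast B_n|=u^{4n}$. An element of $E+\lambda\ast E$ has the form $a+b\lambda+c\lambda^2$ with $a,c\in D$ and $0\leq b\leq2u-2$. Since $u\lambda=v\lambda^2$, we may replace $(b,c)$ by $(b-u,c+v)$ when $b\geq u$. After this, $b\in D$ and $c\in D\cup(D+v)$. Therefore $|E+\lambda\ast E|\leq u^2(u+|v|)$, and Lemma~\ref{lem:period} gives the first inequality. The second follows from $2u-1\leq u^{8/5}$ and $\log(1+|v|/u)\leq|v|/u$.
\end{proof}

For example, let $g=2x+y$. Then $A$ consists of the integers in $[0,16^n)$ whose hexadecimal digits all lie in $\{0,1,2,3\}$ or all lie in $\{0,4,8,12\}$. Here $|E+2\ast E|=10$, and so $\theta(x+y,2x+y)\geq\log16/\log10>1.2$. The set of 2646 elements given in~\cite{NOORS} for this pair has exponent $1.005\ldots$.

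\section{An exponent for every pair of forms}

For the remaining pairs, small sets suffice. Those used below come from~\cite{NOORS}, with minor changes.

\begin{theorem}\label{thm:all}
If $f$ and $g$ are distinct normalized binary linear forms, then there are arbitrarily large finite sets $A$ of integers with $|f(A)|>|g(A)|^{1.03}$.
\end{theorem}

\begin{proof}
It is enough to show that $\theta(f,g)>1.03$. Suppose first that $u=1$. If $h(f)\geq2$, then $A=\{0,1\}$ has $|f(A)|=4$ and $|g(A)|=3$. If $f=x-y$, then $A=\{0,1,3\}$ has $|f(A)|=7$ and $|g(A)|=6$. If $f=x+y$, we use~\eqref{PW}.

Now let $u\geq2$. By Theorem~\ref{thm:sum} we may assume that $h(f)\geq2$. Let $\mu$ be the slope of $f$. Then $|f(A)|=|A|^2$ unless $|\mu|$ is a quotient of two positive elements of $A-A$.

Suppose that $|\mu|\neq|\lambda|$. For $A=\{0,|v|,u\}$, all such quotients have height at most $u$. For $A=\{0,|v|,u+|v|\}$, all of them except $1$ and $|\lambda|^{\pm1}$ have height $u+|v|$. So one of these two sets has $|f(A)|=9$, while both have $|g(A)|\leq8$.

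Suppose that $\mu=-\lambda$ and $\lambda\neq-2$, and let $A=\{1,\lambda,\ldots,\lambda^4\}$. The number $\lambda^i+\lambda^j$ determines the unordered pair $\{i,j\}$, by Lemma~\ref{lem:digits} if $u\geq3$ and by binary expansion if $\lambda=2$. It follows that $|f(A)|=22$ and $|g(A)|=19$.

Finally, if $f=2x+y$ and $g=2x-y$, then $A=\{0,3,4,6\}$ has $|f(A)|=13$ and $|g(A)|=12$. In every case $\log|f(A)|/\log|g(A)|>1.03$.
\end{proof}

\section{Pairs of linear forms of large height}

We shall see that the sets~\eqref{EB} work unless the slope of $f$, or its reciprocal, is $r\lambda$ for a rational number $r$ of small height. Two lemmas deal with that case.

\begin{lemma}\label{lem:multiple}
Let $f$ be equivalent to $x+r\lambda y$, where $r\in\Q$ is nonzero. If $F\subseteq\Z$ is finite, $|F|\geq2$, and $2h(r)(\max F-\min F)<u$, then
\[
\theta(f,g)\geq\frac{\log|F+r\ast F|}{\log|F+F|}.
\]
\end{lemma}

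\begin{proof}
Write $r=a/d$ in lowest terms, and let $A=F+\lambda\ast F+\cdots+\lambda^n\ast F$. Then $|g(A)|\leq|F|^2|F+F|^n$. The set $d\ast A+a\lambda\ast A$ contains a translate of $\sum_{j=1}^n\lambda^j\ast(d\ast F+a\ast F)$, which has $|F+r\ast F|^n$ elements by Lemma~\ref{lem:digits}. Let $n\to\infty$.
\end{proof}

The next lemma uses the simplex of Hennecart, Robert, and Yudin~\cite{HRY}. Its second assertion is theirs.

\begin{lemma}\label{lem:simplex}
There are finite sets $F,F'\subseteq\Z$ with
\[
|F-2\ast F|>|F+F|^{4/3}\quad\text{and}\quad|F'-F'|>|F'+F'|^{1.26}.
\]
\end{lemma}

\begin{proof}
Let $F_m$ be the set of vectors in $\N_0^m$ with coordinate sum at most $m/2$. Then $|F_m+F_m|\leq\binom{2m}m\leq4^m$. Suppose that $(i,j)\mapsto i+rj$ is injective on $\Omega\subseteq\N_0^2$, and that a probability distribution on $\Omega$ has entropy $H$ and has both coordinate means less than $1/2$. Draw $m$ independent samples. By the law of large numbers, with probability tending to $1$ both coordinate vectors lie in $F_m$ and the sequence drawn has probability $e^{-(H+o(1))m}$. Hence $|F_m+r\ast F_m|\geq e^{(H-o(1))m}$.

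We give $(i,j)\in\Omega$ probability $\xi^i\zeta^j/K$. For $r=-2$, let $\Omega=\{(i,j):i\leq1\text{ or }j=0\}$, $\xi=0.375$, and $\zeta=0.355$. Then
\[
K=\frac{1-\xi^2\zeta}{(1-\xi)(1-\zeta)},
\]
the means are $0.494\ldots$ and $0.497\ldots$, and $H=1.858\ldots>\frac43\log4$. For $r=-1$, let $\Omega=\{(i,j):ij=0\}$ and $\xi=\zeta=0.41$. Then $K=(1+\xi)/(1-\xi)$, both means are $0.492\ldots$, and $H=1.750\ldots>1.26\log4$. Fix a large $m$, and map $\Z^m$ to $\Z$ by a homomorphism that is injective on $F_m+r\ast F_m$.
\end{proof}

\begin{theorem}\label{thm:large}
There is an absolute constant $N_0$ with the following property. Let $f$ and $g=ux+vy$ be distinct normalized forms with $N=\max(h(f),h(g))\geq N_0$. If $f$ is not equivalent to $ux-vy$, $2ux+vy$, or $ux+2vy$, then
\begin{equation}\label{main}
\theta(f,g)\geq\frac43-\frac2{\log N}.
\end{equation}
In the three excluded cases, $\theta(f,g)>1.26$.
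\end{theorem}

\begin{proof}
We take $N_0$ so large that the right side of~\eqref{main} exceeds $1.26$. If $h(f)\geq u^2$, then $A=\{0,\ldots,N-1\}$ satisfies $|f(A)|=N^2$ and $|g(A)|\leq2uN\leq2N^{3/2}$, which gives~\eqref{main}.

We may therefore assume that $u\geq\sqrt N$. Let $M=\lfloor\sqrt{u/2}\rfloor$, and define $E$ and $B_n$ by~\eqref{EB}. For large $N_0$ we have $2M^3\geq u\geq\sqrt N$, and so
\[
\frac{4\log M}{\log(2M^3)}=\frac43-\frac{4\log2}{3\log(2M^3)}\geq\frac43-\frac2{\log N}.
\]
Let $\mu$ be the slope of $f$. If $|E+\mu\ast E|=M^4$, then~\eqref{main} follows from~\eqref{Esize} with $A=E$. If $|B_n+\mu\lambda^2\ast B_n|=M^{4n}$ for all $n$, then~\eqref{main} follows from~\eqref{Esize} and Lemma~\ref{lem:period}. Suppose that both conditions fail.

The failure of the first gives integers $a,b,c,d$, not all zero and less than $M$ in absolute value, with
\[
a\lambda+b=\mu(c\lambda+d).
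\]
By Lemma~\ref{lem:digits}, neither $(a,b)$ nor $(c,d)$ is $(0,0)$. The failure of the second gives $p_0,p_1,q_0,q_1\in\Z[t^4]$, not all zero and with coefficients less than $M$ in absolute value, such that $p_0+tp_1+\mu t^2(q_0+tq_1)$ vanishes at $t=\lambda$. Multiplying by $c\lambda+d$, we see that $\lambda$ is a root of
\[
(dp_0+at^4q_1)+t(cp_0+dp_1)+t^2(cp_1+bq_0)+t^3(aq_0+bq_1).
\]
The coefficients of this polynomial are less than $2M^2\leq u$ in absolute value, so it is zero by Lemma~\ref{lem:digits}. Each of the four expressions in parentheses lies in $\Z[t^4]$, and so each of them is zero. Therefore
\[
\det\begin{pmatrix}d&0&0&at^4\\c&d&0&0\\0&c&b&0\\0&0&a&b\end{pmatrix}=b^2d^2-a^2c^2t^4=0.
\]
Thus $bd=ac=0$. Either $b=c=0$ and $\mu=(a/d)\lambda$, or $a=d=0$ and $\mu^{-1}=(c/b)\lambda$. In both cases $f$ is equivalent to $x+r\lambda y$ with $h(r)<M$. Since $f\neq g$, we have $r\neq1$.

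We now apply Lemma~\ref{lem:multiple}. If $h(r)\geq3$, take $F=\{0,1,2\}$. This is allowed because $4h(r)<4M\leq u$, and it gives $\theta(f,g)\geq\log9/\log5>4/3$. In the other cases we use fixed sets, which are allowed when $N_0$ is large. If $r=-2$ or $-1/2$, Lemma~\ref{lem:simplex} gives $\theta(f,g)>4/3$. The values $r=-1,2,1/2$ correspond to the three excluded forms. For $r=-1$ we use Lemma~\ref{lem:simplex} again. For $r=2$ or $1/2$, the set $F=\{0,1\}$ gives $\theta(f,g)\geq\log4/\log3>1.26$.
\end{proof}

\section{Entropy and dilation}

It remains to answer Problem~\ref{prob:exact}. We use the entropy calculus for sums of Ruzsa~\cite{Ruz09} and Tao~\cite{Tao10}. All random variables take finitely many values, and those that are added are rational. We write $H$ for entropy and $I$ for mutual information. Implied constants are absolute.

A \emph{copy of $P$ over $\omega$} is a new random variable $P'$ such that $(P',\omega)$ has the law of $(P,\omega)$ and, given $\omega$, the variable $P'$ is independent of everything defined before it. If $P_1,\ldots,P_j$ are independent given $\omega$, and if $\omega'$ is a function of $\omega$, then subadditivity of entropy gives
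\begin{equation}\label{subadd}
I(P_1,\ldots,P_j;\omega\mid\omega')\leq\sum_{i=1}^jI(P_i;\omega\mid\omega').
\end{equation}
Submodularity states that $H(K)+H(K_1,K_2)\leq H(K_1)+H(K_2)$ if $K$ is a function of $K_1$ and also a function of $K_2$. With $K_1=(X-Y,Y-Z)$ and $K_2=(X,Z)$ it gives the triangle inequality
\begin{equation}\label{triangle}
H(X-Z)\leq H(X-Y)+H(Y-Z)-H(Y\mid X,Z),
\end{equation}
in which no independence is assumed.

The first lemma is a known entropy form of a theorem of Bukh~\cite{Bukh}. We include the short proof.

\begin{lemma}\label{lem:dilate}
Let $U$ and $U'$ be independent with the same law, and put $\delta_U(\mu)=H(U-\mu U')-H(U)$. Then $\delta_U(\mu)=O(\delta_U(1)\log(2h(\mu)))$ for nonzero $\mu\in\Q$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_U$, and let $U''$ be a third independent variable with the same law. We have $\delta(1/\mu)=\delta(\mu)$, and~\eqref{triangle} gives $\delta(\mu\nu)\leq\delta(\mu)+\delta(\nu)$. Submodularity with $K_1=(U-U',U'')$ and $K_2=(U-U'',U')$ gives
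\[
H(U-U'-U'')\leq H(U)+2\delta(1).
\]
Hence $\delta(-1)\leq2\delta(1)$. Also, \eqref{triangle} applied to $U-U'$, $U''$, and $aU'$ gives $\delta(a+1)\leq\delta(a)+2\delta(1)$. Thus $\delta(2a)\leq\delta(a)+3\delta(1)$ and $\delta(2a+1)\leq\delta(a)+5\delta(1)$ for positive integers $a$, and the lemma follows by induction.
\end{proof}

The next lemma bounds the cost of adding an arbitrary dilate of $Z$. Its proof uses a pigeonhole argument over dyadic scales, as does the asymmetric Balog--Szemer\'edi--Gowers theorem~\cite[Section 2.6]{TV}.

\begin{lemma}\label{lem:absorb}
Let $Z$ be a function of $\omega$, and suppose that
\[
I(P;\omega)\leq\eta\quad\text{and}\quad I(T;\omega,T-P)\leq\eta.
\]
Let $\mu\in\Q$ have height $u\geq2$, let $m\geq1$ be an integer, and let $P_1,P_2,\ldots$ be successive copies of $P$ over $\omega$. Then there is a $j\leq2^m$ such that $\Psi=(P_1-Z,\ldots,P_j-Z)$ satisfies
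\[
H(T+\mu Z)\leq H(P)+I(\Psi;\omega)+O\left(2^m\eta+\frac{H(P)\log u}m\right).
\]
\end{lemma}

\begin{proof}
Put $\Delta_j=(P_2-P_1,\ldots,P_j-P_1)$ and $\phi(j)=H(P_1\mid\Delta_j,\omega)$. The function $\phi$ is nonincreasing and $0\leq\phi\leq H(P)$. So there is a power of two $j<2^m$ with
\[
\gamma=\phi(j)-\phi(2j)\leq H(P)/m.
\]
Let $\Delta=\Delta_j$, and let $\Delta'$ be formed in the same way from $P_{j+1},\ldots,P_{2j}$. The triple $(\Delta,\Delta',P_1-P_{j+1})$ carries the same information as $\Delta_{2j}$, so the chain rule gives
\begin{equation}\label{double}
H(P_1-P_{j+1}\mid\Delta,\Delta',\omega)=2\phi(j)-\phi(2j)=\phi(j)+\gamma.
\end{equation}
In the same way,
\begin{equation}\label{single}
H(P-P_1\mid\Delta,\omega)=H(P\mid\omega)+\phi(j)-\phi(j+1)\leq H(P)+\gamma.
\end{equation}

For each value of $(\Delta,\Delta',\omega)$, let $U$ and $V$ have the conditional laws of $P_1$ and $P_{j+1}$. These are independent, and~\eqref{triangle} gives $\delta_U(1)\leq2H(U-V)-H(U)-H(V)$. By~\eqref{double}, the average of $\delta_U(1)$ is at most $2\gamma$. By Lemma~\ref{lem:dilate}, the average of $\delta_U(-\mu)$ is $O(\gamma\log u)$. Given $(\Delta,\omega)$, the variables $T$ and $P_1$ are independent. So~\eqref{triangle}, with an independent copy of $U$ as the middle variable, gives
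\[
H(T+\mu P_1\mid\Delta,\omega)\leq H(T-P_1\mid\Delta,\omega)+O(\gamma\log u).
\]
Conditioning further on $T-P$ lowers the entropy on the right by at most $I(T;T-P\mid\omega)\leq\eta$, and turns $T-P_1$ into a translate of $P-P_1$. Hence, by~\eqref{single},
\[
H(T+\mu P_1\mid\Delta,\omega)\leq H(P)+\eta+O(\gamma\log u).
\]
By~\eqref{subadd} we have $I(T,P_1,\ldots,P_j;\omega)\leq(j+1)\eta$, and so
\begin{equation}\label{TP}
H(T+\mu P_1\mid\Delta)\leq H(P)+(j+2)\eta+O(\gamma\log u).
\end{equation}

Now apply~\eqref{triangle} to $T$, $-\mu P_1$, and $-\mu Z$, conditionally on $\Delta$. Since $H(P_1\mid\Delta,T,Z)\geq H(P_1\mid\Delta,\omega)=H(P_1-Z\mid\Delta,\omega)$, we obtain
\[
H(T+\mu Z\mid\Delta)\leq H(T+\mu P_1\mid\Delta)+I(P_1-Z;\omega\mid\Delta).
\]
The last term is at most $I(\Psi;\omega)$, because $\Psi$ determines $(P_1-Z,\Delta)$. Finally,
\[
I(T+\mu Z;\Delta)\leq I(T,\omega;\Delta)=I(\omega;\Delta)\leq j\eta.
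\]
Together with~\eqref{TP}, this proves the lemma.
\end{proof}

\section{The exponent $4/3$ is not attained}

A set with $|A+A|$ close to $|g(A)|^{4/3}$ nearly gives equality in~\eqref{ruzsa}. We describe this situation in terms of random variables. A triple $(X,Y,Z)$ will be called \emph{$\eta$-tight} if $X+Y$ determines $(X,Y)$ and
\begin{align*}
H(X)+H(Y)+H(Z)&\leq H(X,Y,Z)+\eta,\\
H(X+Z)+H(Y+Z)&\leq H(X,Y,Z)+\eta.
\end{align*}

\begin{lemma}\label{lem:tight}
Let $(X,Y,Z)$ be $\eta$-tight, and put $S=X+Z$. Let $\mu\in\Q$ have height $u\geq2$, and let $m\geq1$ be an integer. There is a random variable $\Psi$ such that
\begin{equation}\label{common}
I(\Psi;X,Y,Z\mid Z)\leq5\cdot2^m\eta,\qquad I(\Psi;X,Y,Z\mid S)\leq5\cdot2^m\eta,
\end{equation}
and
\[
H(X+\mu Z)\leq H(S)+I(\Psi;X,Y,Z)+O\left(2^m\eta+\frac{H(S)\log u}m\right).
\]
The same holds if every entropy in the hypothesis and the conclusion is conditioned on a further random variable.
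\end{lemma}

\begin{proof}
Put $R=Y+Z$ and $\omega=(X,Z)$. Write $H_X$ for $H(X)$, and so on, and $H_*$ for $H(X,Y,Z)$. Let $Y'$ be a copy of $Y$ over $(X,R)$, and let $Z'=R-Y'$. Then $(X,Y',Z')$ has the law of $(X,Y,Z)$. Put $V=(Y,Y',Z)$, let $T$ be a copy of $X$ over $V$, and define
\[
P=T+Z'=T+Y-Y'+Z.
\]
Since $(T,V)$ has the law of $(X,V)$, we have $H(P)=H_S$ and $H(T+\mu Z)=H(X+\mu Z)$.

We check the hypotheses of Lemma~\ref{lem:absorb}. By construction and tightness,
\begin{align}
H(X,V)&=2H_*-H(X,R)\geq2H_*-H_X-H_R,\label{XV}\\
H(V)&\leq H_R+2H(Y\mid R)\leq2(H_Y+H_Z)-H_R\leq2(H_*+\eta-H_X)-H_R.\notag
\end{align}
Hence $I(T;X,V)=I(X;V)\leq2\eta$. In particular, $I(T;\omega,T-P)\leq2\eta$. From~\eqref{XV} and the two tightness inequalities,
\[
H(Y,Y'\mid\omega)\geq2H_*-2H_X-H_Z-H_R\geq H_Y+H_S-H_X-2\eta,
\]
and therefore
\begin{equation}\label{lower}
H(T,Y,Y'\mid\omega)\geq H_Y+H_S-4\eta.
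\end{equation}
The triple $(P,Y',Z)$ determines $T+Y$, and hence both $T$ and $Y$. So~\eqref{lower} gives $H(P\mid\omega)\geq H_S-4\eta$, that is,
\begin{equation}\label{Pomega}
I(P;\omega)\leq4\eta.
\end{equation}

Next let $W=X+Y+Z$. Then $H(W)\geq H(X,Y\mid Z)\geq H_X+H_Y-\eta$. Since $W=Y'+(X+Z')$, we have
\[
H(Y'\mid W)\leq H_Y+H_S-H(W)\leq H_S-H_X+\eta.
\]
Since also $W=S+Y$, it follows that
\[
H(T,Y,Y'\mid S)\leq H_X+H_Y+H(Y'\mid W)\leq H_Y+H_S+\eta.
\]
Comparing this with~\eqref{lower}, and recalling that $P-Z=T+Y-Y'$, we get
\begin{equation}\label{PS}
I(P-Z;\omega\mid S)\leq5\eta.
\end{equation}

Apply Lemma~\ref{lem:absorb} with $4\eta$ in place of $\eta$. The resulting variable $\Psi$ is independent of $Y$ given $\omega$. By~\eqref{Pomega} we have $I(P-Z;\omega\mid Z)\leq4\eta$. This, \eqref{PS}, and~\eqref{subadd} give~\eqref{common}.

Every inequality used here and in Lemma~\ref{lem:absorb} is linear in the entropies. The conditional version therefore follows by the same proof, with all copies taken over the further variable as well.
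\end{proof}

\begin{theorem}\label{thm:strict}
There is an absolute constant $C$ such that, for every normalized form $g=ux+vy$ with $u\geq2$ and every finite set $A$ of integers,
\[
|A+A|\leq|g(A)|^{4/3-u^{-C}}.
\]
\end{theorem}

\begin{proof}
We may assume that $|A|\geq2$. Put $\sigma=\log|g(A)|$, and write
\[
L=\log|A+A|=(4/3-\varepsilon)\sigma.
\]
Then $\varepsilon\geq0$, and~\eqref{ruzsa} gives $\log|A|\leq(2/3+\varepsilon)\sigma$. Choose one representation for each element of $A+A$, and let $(X,Y)$ be uniformly distributed on the chosen pairs. Let $Y^*$ be a copy of $Y$ over $X$, and put
\[
Z=\lambda Y^*,\qquad\mu=1/\lambda,\qquad S=X+Z,
\]
where $\lambda=u/v$. Then $H(X+\mu Z)=L$. Both $X+Z$ and $Y+Z$ take values in $A+\lambda\ast A$, so their entropies are at most $\sigma$. Moreover,
\[
H(X,Y,Z)=2L-H(X)\geq(2-3\varepsilon)\sigma,\qquad H(X)\geq L-\log|A|\geq(2/3-2\varepsilon)\sigma.
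\]
It follows that $(X,Y,Z)$ is $\eta$-tight with $\eta=6\varepsilon\sigma$.

Let $m\geq1$ be an integer, and put
\[
\rho=\left(4^m\varepsilon+\frac{\log u}m\right)\sigma.
\]
Let $\Psi$ be given by Lemma~\ref{lem:tight}, and let $\iota=I(\Psi;X,Y,Z)$. The lemma gives $L\leq\sigma+\iota+O(\rho)$, and so
\begin{equation}\label{iota}
\iota\geq\sigma/3-O(\rho).
\end{equation}

Conditioning on $\Psi$ lowers $H(X,Y,Z)$ by $\iota$. By~\eqref{common}, it lowers each of $H(Z)$ and $H(S)$ by at least $\iota-5\cdot2^m\eta$, and it raises no entropy. Thus $(X,Y,Z)$ is $6\cdot2^m\eta$-tight conditionally on $\Psi$. A second application of Lemma~\ref{lem:tight} gives a variable $\Psi'$ with
\[
L-\iota\leq H(X+\mu Z\mid\Psi)\leq H(S\mid\Psi)+I(\Psi';X,Y,Z\mid\Psi)+O(\rho).
\]
Using both parts of~\eqref{common} for $\Psi'$, we find that
\begin{align*}
I(\Psi';X,Y,Z\mid\Psi)&\leq I(\Psi';S\mid\Psi)+O(\rho)\\
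&\leq I(Z;S\mid\Psi)+O(\rho)\\
&=H(S\mid\Psi)-H(X\mid Z,\Psi)+O(\rho).
\end{align*}
By tightness and~\eqref{common} for $\Psi$,
\[
H(X\mid Z,\Psi)\geq H(X)-O(\rho)\geq2\sigma/3-O(\rho),\qquad H(S\mid\Psi)\leq\sigma-\iota+O(\rho).
\]
Therefore
\[
4\sigma/3-\iota\leq2(\sigma-\iota)-2\sigma/3+O(\rho),
\]
that is, $\iota=O(\rho)$. Comparing with~\eqref{iota}, we obtain
\[
1\leq C_1\left(4^m\varepsilon+\frac{\log u}m\right)
\]
for an absolute constant $C_1$. The choice $m=\lceil2C_1\log u\rceil$ gives $\varepsilon\geq4^{-m}/(2C_1)$, and this is at least $u^{-C}$ for a suitable absolute constant $C$.
\end{proof}

In particular, the deficit $4/3-\theta(x+y,ux\pm y)$ lies between $u^{-C}$ and $u^{-1}$ for every $u\geq2$.

The arguments above do not determine $\theta(f,g)$ exactly for any pair of distinct forms, and they do not settle the following questions.

\begin{problem}
What is the limit inferior of $\theta(f,g)$ along each of the three families excluded from~\eqref{main}? Is $\theta(x-y,ux+vy)<4/3$ for every $u\geq2$?
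\end{problem}

\end{document}
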